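\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}} \def\ep{\varepsilon} \def\ol{\overline} \def\pl{\partial}
\def\gO{\Omega} \def\gs{\sigma} \def\gd{\delta} \def\gl{\lambda} \def\gL{\Lambda}
\def\stm{\setminus} \def\cM{\mathcal{M}} \def\cP{\mathcal{P}} \def\1{\mathbf{1}}
\def\Sub{\underline{\mathcal{S}}} \def\Sup{\overline{\mathcal{S}}}
\def\ik{{\iota\kappa}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Thin domains collapsing onto polyhedral complexes]
{Fully nonlinear elliptic PDEs in thin domains collapsing onto networks and polyhedral complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

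\begin{document}

\begin{abstract}
We determine the limit of uniformly elliptic Bellman--Isaacs equations, with Neumann or oblique boundary condition, in thin domains which collapse onto a network or onto a polyhedral complex of any dimension and codimension. No convexity is assumed. On the faces of codimension one we find a nonlinear Kirchhoff law, which remembers the microscopic shape of the junction. On the smaller faces we find a further condition, which is independent of that shape but cannot be omitted. Under a local connectedness assumption we prove a comparison principle for the limit problem, and hence uniform convergence. If the complex has dimension three or more, this last step requires constant second order coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Gamma\subset\R^d$ be a polyhedral complex of dimension $N$, with $1\le N<d$, i.e. the union of finitely many compact convex $N$-dimensional polytopes, any two of which are disjoint or meet along a common face. We split $\Gamma$ into its relatively open faces, which are of three kinds: the \emph{cells} $\gs$, of dimension $N$, the \emph{junctions} $E$, of dimension $N-1$, and the \emph{singular faces}, of dimension at most $N-2$. For $N=1$, $\Gamma$ is a network. For $N=2$, it consists of plates glued along edges, and the singular faces are the vertices.

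In a smooth neighbourhood $\gO_\ep$ of $\Gamma$, with thickness of order $\ep$, we study
\begin{equation}\tag{P$_\ep$}\label{Pe}
F(D^2u^\ep,Du^\ep,u^\ep,z)=0\ \text{ in }\gO_\ep,\qquad
\gamma_\ep\cdot Du^\ep=0\ \text{ on }\pl\gO_\ep ,
\end{equation}
where $\gamma_\ep$ is the outward normal or an oblique field. The question is whether $u^\ep$ converges as $\ep\to0$, and which problem on $\Gamma$ identifies the limit. For a thin layer over a single flat piece the answer was given by Birindelli, Briani and Ishii \cite{BBI1,BBI2}. Here the domain branches. Since there is no conserved flux, the conditions which couple the cells cannot be found by an integration by parts.

We need some notation. For a face $S$, let $T_S$ be the linear space parallel to $S$, $\rho_S$ the distance to the affine hull of $S$, and $C_S$ the tangent cone of $\Gamma$ along $S$. Thus $\Gamma=x+C_S$ near any $x\in S$. Given a junction $E$, we call $\gs_1,\dots,\gs_k$, $k\ge1$, the adjacent cells, and $e_i\in T_{\gs_i}\cap T_E^\perp$ the unit vector pointing into $\gs_i$. For $0<\gl\le\gL$ the Pucci operators are $\cM^+(X)=\gL\tr X^+-\gl\tr X^-$ and $\cM^-(X)=-\cM^+(-X)$.

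The following hypotheses, in which $c_0>0$ is a constant and $\ep$ is small, are always in force.
\begin{enumerate}
\item[(H1)] For some nonempty index sets,
\[
F(X,p,r,z)=\inf_\iota\sup_\kappa\{-\tr(A_\ik(z)X)-b_\ik(z)\cdot p+c_\ik(z)r-f_\ik(z)\}.
\]
The coefficients are uniformly bounded, $A_\ik,b_\ik$ are equi-Lipschitz, $c_\ik,f_\ik$ have a common modulus of continuity, $\gl I\le A_\ik\le\gL I$ and $c_\ik\ge c_0$.

\item[(H2)] $\gO_\ep=\{\omega_\ep<0\}$, where $\omega_\ep$ and $\gamma_\ep$ are smooth in $\R^d$, their derivatives of order $j$ are $O(\ep^{-j})$ for each $j\ge0$, and $\ep\gamma_\ep\cdot D\omega_\ep\ge c_0$ where $|\omega_\ep|\le c_0$. Moreover $\Gamma\subset\gO_\ep$, and each point of $\ol{\gO_\ep}$ is joined to $\Gamma$ in $\ol{\gO_\ep}$ by a path of length at most $\ep/c_0$.

\item[(H3)] Each cell or junction $S$ has a cross-section, i.e. a smooth connected open set $Y_S\subset T_S^\perp$ with a field $\gamma_S:\pl Y_S\to\R^d$, as follows. If $x\in S$ and $r:=c_0\min\{1,\dist(x,\ol S\stm S)\}\ge\ep$, then in $B_r(x)$
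\[
\gO_\ep=x+T_S+\ep Y_S,\qquad \gamma_\ep(x+t+\ep y)=\gamma_S(y)\quad(t\in T_S,\ y\in\pl Y_S).
\]
The sets $Y_\gs$ are bounded. Outside a bounded set, $Y_E$ consists of the $k$ half-cylinders $Y_{\gs_i}+(0,\infty)e_i$, called its \emph{ends}, and there $\gamma_E=\gamma_{\gs_i}$.

\item[(H4)] $\gamma_E\perp T_E$ for each junction. For each cell there is a linear projection $\pi_\gs$ of $\R^d$ onto $T_\gs$, orthogonal if $N\ge2$, such that $\pi_\gs\gamma_\gs=0$.
\end{enumerate}
Condition (H4) is automatic for the Neumann problem. For planar networks it is the compatibility condition of \cite{BBI2} between the two sides of a strip. Near the singular faces only (H2) is required. Every $\Gamma$ has such neighbourhoods; see Section \ref{sec-ex}.

The law at the junctions is determined by the principal part
\[
F_\infty(X,z)=\inf_\iota\sup_\kappa\{-\tr(A_\ik(z)X)\}.
\]
We identify functions on $Y_E$ with functions on $T_E+Y_E$ which are constant along $T_E$; this does not affect viscosity inequalities. Let $\psi\ge0$ be the compactly supported cut-off function on $\ol{Y_E}$ fixed in Section \ref{sec-exist}.

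\begin{proposition}\label{prop-K}
For every junction $E$, $x\in E$ and $p\in\R^k$, there is a unique number $K=K_E(p,x)$ such that
\begin{equation}\label{cell}
\left\{\begin{aligned}
&F_\infty(D^2W,x)+K\psi=0\ \text{ in }Y_E,\qquad \gamma_E\cdot DW=0\ \text{ on }\pl Y_E,\\
&W(y)-p_i\,e_i\cdot y\ \text{ is bounded on the $i$-th end},\quad i=1,\dots,k,
\end{aligned}\right.
\end{equation}
has a continuous viscosity solution $W$. The function $K_E(\cdot,x)$ is Lipschitz, positively homogeneous of degree one, and strictly increasing in each $p_i$.
\end{proposition}

Only the sign of $K_E$ matters below. It is determined by the set $\{K_E=0\}$, which does not depend on $\psi$.

A \emph{test function} on $\Gamma$ is a continuous function $\phi$ which is $C^2$ on each closed cell. For $x\in\ol\gs$, we denote by $D_\gs\phi(x)$ and $D^2_\gs\phi(x)$ the gradient and Hessian at $z=x$ of $z\mapsto\phi(x+\pi_\gs(z-x))$. For $x\in E$, we write $\pl\phi(x)=(\pl_{e_1}\phi(x),\dots,\pl_{e_k}\phi(x))$. We say that $u$ has a \emph{peak} at a point $\hat x$ of a singular face $S$ if, for some $\ell,c>0$ and $\alpha\in(0,1)$,
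\begin{equation}\label{peak}
u(x)\le u(\hat x)+\ell|x-\hat x|-c\,\rho_S(x)^\alpha\quad\text{for $x\in\Gamma$ near }\hat x.
\end{equation}
The limit problem is
\begin{equation}\tag{P$_0$}\label{P0}
\left\{\begin{aligned}
&F(D^2_\gs u,D_\gs u,u,x)=0&&\text{in each cell }\gs,\\
&K_E(\pl u,x)=0&&\text{on each junction }E,\\
&u\text{ and }-u\text{ have no peak}&&\text{on the singular faces}.
\end{aligned}\right.
\end{equation}

\begin{definition}
A bounded upper semicontinuous function $u$ on $\Gamma$ is a subsolution of \eqref{P0} if
\begin{enumerate}
\item[(a)] $F(D^2_\gs u,D_\gs u,u,x)\le0$ in each cell, in the viscosity sense;
\item[(b)] $K_E(\pl\phi(x),x)\ge0$ whenever $\phi$ is a test function and $u-\phi$ has a local maximum at a point $x$ of a junction $E$;
\item[(c)] $u$ has no peak.
\end{enumerate}
Supersolutions $v$ are lower semicontinuous and are defined symmetrically, with minima, the opposite inequalities, and no peak for $-v$.
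\end{definition}

Problem \eqref{Pe} has a unique viscosity solution $u^\ep$, bounded uniformly in $\ep$ (see Section \ref{sec-exist}). For $x\in\Gamma$, let $u^+(x)$ and $u^-(x)$ be the upper and lower limits of $u^\ep(z)$ as $\ep\to0$ and $\ol{\gO_\ep}\ni z\to x$. Our main results are the next two theorems.

\begin{theorem}\label{thm-limit}
Assume (H1)--(H4). Then $u^+$ is a subsolution and $u^-$ is a supersolution of \eqref{P0}.
\end{theorem}

\begin{theorem}\label{thm-main}
Assume (H1)--(H4) and also:
\begin{enumerate}
\item[(H5)] $C_S\stm T_S$ is connected for every singular face $S$;
\item[(H6)] if $N\ge3$, the matrices $A_\ik$ do not depend on $z$.
\end{enumerate}
Then $u\le v$ for every subsolution $u$ and supersolution $v$ of \eqref{P0}. Problem \eqref{P0} has a unique solution $u^0\in C(\Gamma)$, and
\begin{equation}\label{conv}
\lim_{\ep\to0}\ \sup\{|u^\ep(z)-u^0(x)| : z\in\ol{\gO_\ep},\ x\in\Gamma,\ |z-x|\le\ep/c_0\}=0.
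\end{equation}
In particular, the limit does not depend on the shape of $\gO_\ep$, or on $\gamma_\ep$, within distance $O(\ep)$ of the singular faces.
\end{theorem}

For networks both extra conditions are void, and (H6) is void for all complexes in $\R^3$. Condition (H5) excludes, for instance, two triangles which touch only at a vertex. There, already for the Laplacian, the two Neumann problems decouple and no continuous limit exists in general.

For the Neumann Laplacian, the junction law is the classical one, $\sum_i|Y_{\gs_i}|\pl_{e_i}u=0$, and the singular faces have zero capacity. Both facts fail for Pucci operators, as we show in Section \ref{sec-ex}. When $k\ge2$ their law is nonlinear unless $Y_E$ is a straight cylinder, so that even a bend in a strip is seen in the limit. Also, uniqueness is lost if the last line of \eqref{P0} is dropped.

Our hypotheses do not contain those of \cite{BBI2}, which allow degenerate operators, variable thickness and nonzero boundary data. We do not know whether (H6) can be removed.

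The variational theory of thin domains goes back to Hale and Raugel \cite{HR}, who also treated an L-shaped domain \cite{HR2}. For linear operators, the passage from thin tubes to graphs is due to Freidlin and Wentzell \cite{FW}, Kuchment and Zeng \cite{KZ} and Rubinstein and Schatzman \cite{RS}. Corbin and Kuchment \cite{CK} treated the Laplacian around branching surfaces without vertices. For first order Hamilton--Jacobi equations, thin networks were studied by Achdou and Tchou \cite{AT}, whose junction condition also comes from a problem in an unbounded domain, and by Lions and Souganidis \cite{LS1}. Nonlinear equations with a \emph{prescribed} Kirchhoff condition are studied in \cite{LS2,BLT,Oh}, and fully nonlinear transmission problems across one interface in \cite{DFS,SS,Er}. Nonremovable point singularities of fully nonlinear equations are described in \cite{La,ASS}. To our knowledge, the thin domain limit of a fully nonlinear second order equation was known only without branching \cite{BBI1,BBI2,BBI3}, and Theorem \ref{thm-main} is new already for three strips meeting in the plane.

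We use the perturbed test functions of Evans \cite{Ev}. From \cite{BBI1,BBI2} we take the device of making the boundary inequality strict by a term of order $\ep^2$. At the junctions, our comparison argument combines tangential doubling with a study of normal slopes, in the spirit of \cite{LS2,DFS,SS}. The main new difficulty is at the singular faces, where we have no corrector and no description of the solutions. It is resolved by Lemma \ref{lem-key}, which says that a convex combination cannot create a peak.

Section \ref{sec-formal} explains \eqref{P0} formally, and Section \ref{sec-exist} solves \eqref{cell}. Section \ref{sec-extr} contains maximum principles on $\Gamma$. Theorem \ref{thm-limit} is proved in Section \ref{sec-main}. Theorem \ref{thm-main} and the examples are in Section \ref{sec-comp}.

\section{Formal expansion}\label{sec-formal}
This section is only a guide and is not used in the proofs. Near a point $x$ of a cell, the function $u^0(x+\pi_\gs(z-x))$ satisfies the boundary condition exactly. Inserting it in the equation gives the first line of \eqref{P0}.

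Near a point $x$ of a junction, write $z=x+t+\ep y$ with $t\in T_E$, $y\in Y_E$, and try
\[
u^\ep(z)=u^0(x+t)+\ep W(y)+\cdots .
\]
The term of order $\ep^{-1}$ in the equation gives $F_\infty(D^2W,x)=0$. Since $\gamma_E\perp T_E$, the boundary condition gives $\gamma_E\cdot DW=0$. To match the cells, $W$ must have slope $\pl_{e_i}u^0(x)$ on the $i$-th end. This is \eqref{cell} with $K=0$. In \cite{BBI2} the singular term is removed by taking the first corrector affine in $y$, which is impossible at a branching.

Finally, let $N=2$ and let $0$ be a vertex. The function $|x|^{1-\gl/\gL}$ solves $\cM^-(D^2_\gs u)=0$ in the adjacent cells, and $\pl u=0$ on the junctions. So the first two lines of \eqref{P0} allow cusps. A cusp should not arise from \eqref{Pe}, because after magnification it would give a nonconstant solution of a homogeneous problem with an extremum. This explains the third line.

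\section{Existence and bounds}\label{sec-exist}
Differential inequalities and oblique conditions are understood in the viscosity sense of \cite{CIL}. Upper semicontinuous functions obtained as limits may take the value $-\infty$; they are tested only where they are finite.

For fixed $\ep$, comparison holds for \eqref{Pe} by \cite[Theorem 2.1]{Is}, and the constants $\pm c_0^{-1}\sup|f_\ik|$ are a super and a subsolution. Perron's method gives a unique solution $u^\ep\in C(\ol{\gO_\ep})$, and $|u^\ep|\le c_0^{-1}\sup|f_\ik|$.

We recall four known facts. In them, $U$ is a smooth connected open set, $\gamma$ is a smooth outward oblique field, and $H=F_\infty(\cdot,x)$ for a fixed $x$. Note that $-\cM^+$ is a possible choice of $F_\infty$, and that $H(X')-H(X)\le\cM^+(X-X')$.
\begin{enumerate}
\item[(T1)] Let $u$ and $-v$ be upper semicontinuous, with $H(D^2u)\le f_1(z,u)$, $H(D^2v)\ge f_2(z,v)$ and $\gamma\cdot Du\le0\le\gamma\cdot Dv$, where $f_1,f_2$ are continuous. Then
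\[
\cM^+(D^2(u-v))\ge f_2(z,v)-f_1(z,u),\qquad\gamma\cdot D(u-v)\le0 .
\]
This is the usual doubling of variables; see \cite{Is} and \cite[Section 3]{LZ}.
\item[(T2)] If $\cM^+(D^2w)\ge0$, $\gamma\cdot Dw\le0$ and $w$ attains its supremum over $\ol U$, then $w$ is constant (strong maximum principle and Hopf's lemma).
\item[(T3)] Continuous solutions of $H(D^2u)=f$, $\gamma\cdot Du=0$ satisfy local $C^{1,\alpha}$ estimates up to the boundary, for some $\alpha>0$, in terms of $\sup|u|+\sup|f|$. The constants depend on $H$ only through $\gl,\gL$. If $H=-\cM^+$ and $f=0$, then $u\in C^2(\ol U)$ \cite[Theorems 1.2 and 1.3]{LZ}.
\item[(T4)] If $\cM^+(D^2w)\ge-M$ in $U$, $M\ge0$, and $U'\Subset U$, then $\sup_{U'}w\le C(\|w^+\|_{L^1(U)}+M)$. If also $w\le0$, then $\|w\|_{L^{p_0}(U')}\le C(\inf_{U'}|w|+M)$, for a universal $p_0>0$. See \cite[Theorem 4.8]{CC}; the semicontinuous case follows by sup-convolution.
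\end{enumerate}

Fix a junction $E$ and drop the index $E$. The linear function $s_i(y)=e_i\cdot\pi_{\gs_i}y$ satisfies $\gamma\cdot Ds_i=0$ on the boundary of the $i$-th end, and $s_i-e_i\cdot y$ is bounded on that end. For a large $R$, let $Y^i$ be the part of the closed $i$-th end where $s_i>R$. Take a smooth $\chi\ge0$ with $\chi(s)=0$ for $s\le R+1$ and $\chi(s)=s$ for $s\ge R+2$, and set
\[
P_p=p_i\,\chi(s_i)\ \text{ on }Y^i,\qquad P_p=0\ \text{ elsewhere in }\ol Y .
\]
Let $Y'$ be the compact set obtained from $\ol Y$ by removing the sets $Y^i\cap\{s_i>R+4\}$. We fix a smooth $\psi:\ol Y\to[0,1]$ which vanishes outside $Y'$ and equals $1$ outside the sets $Y^i\cap\{s_i>R+3\}$. Then
\[
\gamma\cdot DP_p=0\ \text{ on }\pl Y,\qquad |D^2P_p|\le C|p|\psi ,
\]
and the last condition in \eqref{cell} says that $W-P_p$ is bounded. We write $\1=(1,\dots,1)$, and $K^+(p)$ for the number $K$ associated with $F_\infty=-\cM^+$. We prove Proposition \ref{prop-K} together with the following estimates.

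\begin{proposition}\label{prop-est}
There are $C,c>0$ such that, for $p,q\in\R^k$ and $x,\tilde x\in E$,
\begin{gather}
K(p,x)-K(q,x)\le K^+(p-q)\le C|p-q|,\label{Kdiff}\\
|D(W-P_p)|\le C|p|\,g,\quad\text{where }g=e^{-cP_{\1}},\label{decay}\\
|K(p,x)-K(p,\tilde x)|\le C|p|\,|x-\tilde x| .\label{KLip}
\end{gather}
\end{proposition}

We first need a Liouville property.

\begin{lemma}\label{lem-liou}
Let $Z$ be a real upper semicontinuous function on $\ol Y$, bounded above, with $\cM^+(D^2Z)\ge a\psi$ and $\gamma\cdot DZ\le0$, where $a\in\R$. For $t\ge R+4$, the supremum of $Z$ over $Y^i\cap\{s_i\ge t\}$ is attained where $s_i=t$. In particular $\sup Z$ is attained in $Y'$. If $a\ge0$, then $Z$ is constant and $a=0$.
\end{lemma}

\begin{proof}
For $\eta>0$, the function $Z-\eta s_i$ is a subsolution of the homogeneous problem in $Y^i\cap\{s_i>t\}$ and tends to $-\infty$ at infinity. By (T2) its maximum is attained where $s_i=t$. Let $\eta\to0$. The last assertion follows from (T2) in $Y$.
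\end{proof}

\begin{proof}[Proof of Propositions \ref{prop-K} and \ref{prop-est}]
Let $H=F_\infty(\cdot,x)$. By homogeneity we may take $|p|\le1$.

\emph{Step 1: existence.} Choose $C_1$ with $|H(D^2P_p)|\le C_1\psi$. For $\gd>0$, the functions $P_p\pm C_1/\gd$ are a super and a subsolution of
\[
H(D^2W)+\gd\psi\,(W-P_p)=0\ \text{ in }Y,\qquad\gamma\cdot DW=0\ \text{ on }\pl Y .
\]
Perron's method gives a possibly discontinuous solution $W_\gd$ between them. The difference $Z\ge0$ of its two semicontinuous envelopes is bounded, and $\cM^+(D^2Z)\ge\gd\psi Z$ by (T1). By Lemma \ref{lem-liou}, $Z$ is constant, hence zero. So $W_\gd$ is continuous.

Put $V_\gd=W_\gd-P_p$. Since $|\gd V_\gd|\le C_1$, we have $\cM^+(D^2(\pm V_\gd))\ge-C\psi$, so $V_\gd$ attains its supremum and infimum in $Y'$. We claim that $\osc V_\gd$ is bounded, uniformly in $\gd,p,x$. Otherwise, by (T3), a sequence of the functions $(V_\gd-\inf V_\gd)/\osc V_\gd$ converges locally uniformly to a function $Z:\ol Y\to[0,1]$ with $\cM^+(D^2Z)\ge0$ and $\gamma\cdot DZ\le0$. It takes both values $0$ and $1$ in $Y'$, contrary to Lemma \ref{lem-liou}. By (T3) again, along a sequence $\gd\to0$ the functions $W_\gd-\inf V_\gd$ converge locally uniformly and $\gd V_\gd$ tends to a constant $K$. The limit solves \eqref{cell}, with $|K|\le C_1$ and $\osc(W-P_p)\le C$.

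\emph{Step 2: uniqueness and monotonicity.} Let $(W,K)$ and $(\tilde W,\tilde K)$ solve \eqref{cell} for $p$ and $q$. By (T1), $Z=W-\tilde W$ satisfies $\cM^+(D^2Z)\ge(K-\tilde K)\psi$. If $p\le q$ componentwise and $K\ge\tilde K$, then Lemma \ref{lem-liou} shows that $K=\tilde K$ and that $Z$ is constant, so $p=q$. Hence $K$ is unique, $W$ is unique up to a constant, and $K$ is strictly increasing. Homogeneity follows from uniqueness.

For arbitrary $p,q$, let $W^+$ solve \eqref{cell} for $-\cM^+$ and $p-q$. Then $Z-W^+$ is bounded and, by (T1),
\[
\cM^+(D^2(Z-W^+))\ge(K-\tilde K-K^+(p-q))\psi .
\]
Lemma \ref{lem-liou} gives \eqref{Kdiff}.

\emph{Step 3: decay.} Let $V=W-P_p$ and let $o_i(t)$ be its oscillation on $Y^i\cap\{s_i\ge t\}$, for $t\ge R+4$. On this set $H(D^2V)=0$. There is $\vartheta<1$, independent of $t,p,x$, such that $o_i(t+1)\le\vartheta o_i(t)$. Indeed, otherwise we translate, normalise and use (T3) to get a function $Z$ on the half-cylinder $\{s_i>0\}$, with $0\le Z\le1$, $\cM^+(D^2Z)\ge0$ and $\gamma\cdot DZ\le0$. By Lemma \ref{lem-liou}, applied to $\pm V$, it takes the values $0$ and $1$ on $\{s_i=1\}$, which contradicts (T2). Thus $o_i$ decays exponentially, and (T3) yields \eqref{decay}.

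\emph{Step 4: dependence on $x$.} We may assume that $h=|x-\tilde x|$ is small. Let $\tilde V,\tilde K$ correspond to $(p,\tilde x)$. Extend $\gamma$ near $\pl Y$ and use the flow of $-\gamma$ to define a collar $\pl Y\times[0,t_0)$. Choose a Riemannian metric on $\ol Y$ which is a product near $\pl Y$ in this collar. All choices are made invariant under translation far along the ends. Let $\mathsf d$ be the distance. For a small $r_0$, the function $\mathsf d^2$ is smooth on $\{\mathsf d\le r_0\}$, with bounded derivatives, and is comparable there to $|y-\tilde y|^2$. Because of the product structure, its derivative along $\gamma$ in either variable is nonnegative when that variable lies on $\pl Y$. Set
\[
\hat V(y)=\min_{\mathsf d(y,\tilde y)\le r_0}\Big\{\tilde V(\tilde y)+\frac{g(y)}h\,\mathsf d(y,\tilde y)^2\Big\}.
\]
By \eqref{decay}, minimisers satisfy $|y-\tilde y|\le Ch$. We claim that
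\begin{equation}\label{infconv}
H(D^2(\hat V+P_p))\ge-\tilde K\psi-Chg,\qquad\gamma\cdot D\hat V\ge0 .
\end{equation}
Let $\hat V-\phi$ have a strict local minimum at $y$. If $y\in\pl Y$, then $\gamma\cdot D\phi(y)\ge0$, by the sign property of $\mathsf d^2$ and since $\gamma\cdot Dg=0$. Let $y\in Y$. We minimise $\tilde V(\tilde y)-\phi(y)+g(y)\mathsf d^2/h$ in both variables, after adding an arbitrarily small multiple of a defining function of $Y$ in the variable $\tilde y$. This excludes the boundary alternative for $\tilde V$. Note that $|Dg|+|D^2g|\le Cg$. Up to arbitrarily small errors, \cite[Theorem 3.2]{CIL} gives a point $\tilde y$, with $|y-\tilde y|\le Ch$, and a matrix $X$ such that
\begin{gather*}
F_\infty(X+D^2P_p(\tilde y),\tilde x)\ge-\tilde K\psi(\tilde y),\\
D^2\phi(y)\xi\cdot\xi-X\zeta\cdot\zeta\le\frac{Cg(y)}h\big(|\xi-\zeta|^2+h^2|\xi|^2\big)
\quad\text{for }\xi,\zeta\in T_E^\perp .
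\end{gather*}
Restrict the quadratic forms $A_\ik(x)$ and $A_\ik(\tilde x)$ to $T_E^\perp$, and take for $\xi,\zeta$ the columns of their square roots, which differ by $O(h)$. We get $\tr(A_\ik(x)D^2\phi(y))\le\tr(A_\ik(\tilde x)X)+Chg(y)$. Since $D^2P_p$ and $\psi$ are Lipschitz and compactly supported, \eqref{infconv} follows.

By (T1), $\cM^+(D^2(V-\hat V))\ge(K-\tilde K)\psi-Chg$. Also $\cM^-(D^2g)\ge\gl c^2g-C\psi$. So for $C_2$ large, the bounded function $Z=V-\hat V+C_2hg$ satisfies $\cM^+(D^2Z)\ge(K-\tilde K-Ch)\psi$ and $\gamma\cdot DZ\le0$. Lemma \ref{lem-liou} gives $K-\tilde K\le Ch$, and \eqref{KLip} follows by symmetry.
\end{proof}

\section{Extremal inequalities on the complex}\label{sec-extr}
Let $M\ge0$. On a relatively open subset of $\Gamma$, or of a cone $C_S$, we denote by $\Sub(M)$ the class of upper semicontinuous functions which satisfy (b), (c) and $F_\infty(D^2_\gs u,x)\le M$ in the cells. The class $\Sup(M)$ is defined symmetrically, with $F_\infty\ge-M$. When $F_\infty=-\cM^+$, so that the junction laws are the functions $K^+$, we write $\cP(M)$ for $\Sub(M)$. Conditions (b) and (c) are preserved by composition with a smooth function with positive derivative. The class $\cP(M)$ is preserved by taking the maximum with a constant.

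When working near a point of a face $S$, we take that point as the origin. We write $z=z'+z''$ with $z'\in T_S$, $z''\in T_S^\perp$, and $\rho=|z''|$. Near the origin $\Gamma=C_S$, and all other faces have larger dimension than $S$. We set
\[
\theta=\Big(\frac{\gl}{32N\gL}\Big)^{1/2},\qquad\alpha_0=1-\frac\gl{2\gL},\qquad
Q_r=\{x\in C_S:|x'|\le r,\ \rho\le\theta r\}.
\]

Suppose first that $S$ is a junction. If $u-\phi$ has a local maximum at $0$ and $q_i>\pl_{e_i}\phi(0)$ for all $i$, then by Taylor's formula there are $\xi\in T_S$ and $L_1>0$ such that, for every $L_2>0$, the function $u-\Phi$ has a strict local maximum at $0$, where
\begin{equation}\label{normal}
\Phi(x)=\xi\cdot x'+L_1|x'|^2+q_i\rho-L_2\rho^2\quad\text{on }\ol{\gs_i}.
\end{equation}
We shall also use the barriers
\[
\beta_1=|x'|^2+\frac{2\rho}\theta-\frac{\rho^2}{\theta^2},\qquad
\beta_2=\frac\rho{2\theta}+\frac{\rho^2}{2\theta^2}-|x'|^2,
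\]
which satisfy $\cM^+(D^2_\gs\beta_1)<0<\cM^-(D^2_\gs\beta_2)$. On $\pl Q_1$ we have $\beta_1\ge1\ge\beta_2$. Moreover $\beta_2\le0$ at the points of $Q_1$ with $\rho=0$ or $|x'|=1$.

Suppose next that $S$ is singular. Then $\pl\rho=\pl|x|=0$ on the nearby junctions. In a cell, the nonzero eigenvalues of $D^2_\gs\rho^\alpha$ are $\alpha(\alpha-1)\rho^{\alpha-2}$, once, and $\alpha\rho^{\alpha-2}$, at least once. Hence
\begin{equation}\label{cusp}
\cM^-(D^2_\gs\rho^\alpha)\ge\frac\gl4\rho^{\alpha-2}\quad\text{for }\alpha_0\le\alpha<1,
\qquad\cM^+(D^2_\gs|x|)\le\frac{N\gL}\rho .
\end{equation}
If $u$ has a peak at $0$, then after increasing $\ell$ and $\alpha$ in \eqref{peak} we may assume that $\alpha_0\le\alpha<1$ and that
\begin{equation}\label{strictpeak}
u-\ell|x|+\rho^\alpha\ \text{ has a strict local maximum at }0 .
\end{equation}

\begin{lemma}\label{lem-test}
Let $w\in\cP(M)$, and let $\phi$ be a test function near $\hat x$ with $\pl\phi=0$ on the junctions. If $w-\phi$ has a local maximum at $\hat x$, then $\cM^+(D^2_\gs\phi(\hat x))\ge-M$ for some cell $\gs$ with $\hat x\in\ol\gs$.
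\end{lemma}

\begin{proof}
We use downward induction on the dimension of the face $S$ containing $\hat x=0$. For a cell there is nothing to prove. Otherwise we add $|x|^4$ to $\phi$, to make the maximum strict. Put $\alpha=1$ if $S$ is a junction and $\alpha=\alpha_0$ if $S$ is singular. As $\gd\to0^+$, the function $w-\phi+\gd\rho^\alpha$ has local maximum points $x_\gd\to0$. They are not in $S$: at a junction we would get $K^+(-\gd\1)\ge0$, and at a singular face a peak. By the induction hypothesis, for a cell $\gs$ whose closure contains $x_\gd$,
\[
-M\le\cM^+\big(D^2_\gs(\phi-\gd\rho^\alpha)(x_\gd)\big)\le\cM^+(D^2_\gs\phi(x_\gd)),
\]
because $\cM^-(D^2_\gs\rho^\alpha)\ge0$. There are finitely many cells, so we may let $\gd\to0$.
\end{proof}

Together with \eqref{cusp}, this has the following consequence near a singular face $S$. Given $\ell$, $M$ and $\alpha\in[\alpha_0,1)$, there is $r>0$ such that
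\begin{equation}\label{nomax}
\begin{gathered}
\text{if $w\in\cP(M)$ near a point of $B_r\stm S$,}\\
\text{then $w-\ell|x|+\rho^\alpha$ has no local maximum at that point.}
\end{gathered}
\end{equation}
The next lemma detects a peak by looking at a single scale.

\begin{lemma}\label{lem-bar}
There is $C_*=C_*(N,\gl,\gL)$ with the following property. Let $S$ be singular and let $w$ be upper semicontinuous near $Q_r$, with $w\in\cP(M)$ off $S$, $w(0)=0$, and $w\le\ell|x|$ on $S$, where $\ell\ge0$. Let $m>C_*(\ell+Mr)r$. If
\begin{equation}\label{barrier}
w\le\Psi:=\ell|x|+m\Big(\frac{2|x|^2}{r^2}-\Big(\frac\rho{\theta r}\Big)^{\alpha_0}\Big)\quad\text{on }\pl Q_r,
\end{equation}
then $w$ has a peak at $0$, with exponent $\alpha_0$. Inequality \eqref{barrier} holds in particular if $w\le m$ in $Q_r$ and $w\le-m$ on $Q_r\cap\{\rho=\theta r\}$.
\end{lemma}

\begin{proof}
By \eqref{cusp} and the choice of $\theta$, in $Q_r\stm S$ we have
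\[
\rho\big(\cM^+(D^2_\gs\Psi)+M\big)\le N\gL\ell+Mr+\frac{4N\gL\theta m}r-\frac{\gl m}{4\theta r}
\le N\gL\ell+Mr-\frac{\gl m}{8\theta r}<0
\]
if $C_*$ is large. Since $w\le\Psi$ on $S$ and on $\pl Q_r$, Lemma \ref{lem-test} gives $w\le\Psi$ in $Q_r$, and this is a peak. Finally, $\Psi\ge m$ where $|x'|=r$, and $\Psi\ge-m$ in $Q_r$.
\end{proof}

\begin{lemma}\label{lem-smp}
Assume (H5). If $w\in\cP(0)$ has a local maximum at a point, then it is constant near that point. Hence $w$ is constant if it attains its supremum in a connected open set.
\end{lemma}

\begin{proof}
Let the point be $0\in S$, with $w\le w(0)=0$ in a small ball $B_{2r}$. We use downward induction on $\dim S$. For a cell this is the strong maximum principle.

Let $S$ be a junction. In each $\gs_i\cap B_{2r}$, either $w\equiv0$ or $w<0$. In the second case $w(x)\le-c\beta_2(x/r)$ in $\gs_i\cap Q_r$ for some $c>0$, by comparison. Then $w$ is touched from above at $0$ by a test function equal to $C|x'|^2-c'\rho$ on $\gs_i$, with $c'>0$, and to $C|x'|^2$ on the other cells. This contradicts (b), since $K^+(0)=0$ and $K^+$ is strictly increasing. So $w=0$ in $B_{2r}\stm S$, and in $B_{2r}$ by upper semicontinuity.

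Let $S$ be singular. The set $\Gamma\cap B_{2r}\stm S$ is connected by (H5), so by induction either $w\equiv0$ or $w<0$ in it. In the second case Lemma \ref{lem-bar}, with $\ell=M=0$ and $m$ small, gives a peak. We conclude as before.
\end{proof}

\begin{lemma}\label{lem-stab}
(i) If the functions $w_j\in\cP(M_j)$ are uniformly bounded above and $M_j\to0$, then their upper relaxed limit belongs to $\cP(0)$.

(ii) If $w\in\cP(M)$ is nonnegative and vanishes in the cells, then $w\equiv0$.
\end{lemma}

\begin{proof}
(i) The inequality in the cells is standard. If the limit $w$ violates (b) at $0$, take $\Phi$ as in \eqref{normal}, with $K^+(q)<0$ and $L_2$ so large that $\cM^+(D^2_\gs\Phi)<0$. Along a subsequence, $w_j-\Phi$ has local maximum points tending to $0$. They can lie neither on the junction nor in a cell. If $w$ has a peak at $0\in S$, then by \eqref{strictpeak} a subsequence of $w_j-\ell|x|+\rho^\alpha$ has local maximum points tending to $0$. They lie in $S$ by \eqref{nomax}, so they are peaks of $w_j$. In both cases we have a contradiction.

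(ii) Otherwise, let $S$ be a face of largest dimension on which $w\not\equiv0$, say $w(0)>0$. For $L$ large, $w-L|x|^2$ has a local maximum at a point $\hat x$ near $0$ with $w(\hat x)\ge w(0)$. As $w=0$ off $S$ near the origin, $\hat x$ lies in $S$ and is also a local maximum point of $w-L|x|^2+\sqrt\rho$. This is a peak if $S$ is singular, and it implies $K^+(-\1)\ge0$ if $S$ is a junction. Both are impossible.
\end{proof}

\section{Proof of the limit theorem}\label{sec-main}
Hypotheses (H2)--(H4) are local and are preserved by magnification. More precisely, let $x_j\in S$ converge to a point of $S$, and let $r_j\to0$ and $\ep_j/r_j\to0$. On each bounded set and for large $j$, the domains $(\gO_{\ep_j}-x_j)/r_j$ satisfy these hypotheses with $C_S$ and $\ep_j/r_j$ in place of $\Gamma$ and $\ep$, and with the same cross-sections. The next proposition is local. We state and prove it simultaneously for $\gO_\ep$ and, with $F_\infty=-\cM^+$, for all sequences obtained by finitely many such magnifications.

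\begin{proposition}\label{prop-lim}
Let $v^\ep$ be upper semicontinuous and locally bounded above, uniformly in $\ep$, with $F_\infty(D^2v^\ep,z)\le M$ in $\gO_\ep$ and $\gamma_\ep\cdot Dv^\ep\le0$ on $\pl\gO_\ep$. Then the upper relaxed limit $v$ belongs to $\Sub(M)$.
\end{proposition}

\begin{proof}
We pass to subsequences without changing notation.

\emph{Step 1: cells.} Let $v-\phi$ have a strict local maximum at $0\in\gs$. For $\gd>0$ set $\phi_\ep(z)=\phi(\pi_\gs z)+\gd\ep^2\omega_\ep(z)$. Then $v^\ep-\phi_\ep$ has local maximum points $z_\ep\to0$, with $v^\ep(z_\ep)\to v(0)$. By (H2) and (H4), $\gamma_\ep\cdot D\phi_\ep\ge c_0\gd\ep>0$ on the boundary. So the differential inequality holds at $z_\ep$ even if $z_\ep\in\pl\gO_\ep$. Since $D\phi_\ep(z_\ep)\to D_\gs\phi(0)$ and $D^2\phi_\ep(z_\ep)=D^2_\gs\phi(0)+O(\gd)+o(1)$, it suffices to let $\ep\to0$ and then $\gd\to0$.

\emph{Step 2: junctions.} Suppose that (b) fails at $0\in E$. Then $v-\Phi$ has a strict local maximum at $0$, with $\Phi$ as in \eqref{normal}, $K(q,0)<0$, and $L_2$ as large as we wish. Choose $\tilde q$ with $\tilde q_i>q_i$ for all $i$ and $a:=-K(\tilde q,0)>0$, and let $W$ solve \eqref{cell} for $(\tilde q,0)$. Choose $L$ such that $W<P_q+L$ on $Y'$, and set
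\[
\hat W=\min\{W,P_q+L\}.
\]
Outside $Y'$ both functions solve the homogeneous problem. Hence
\begin{equation}\label{What}
F_\infty(D^2\hat W,0)\ge a\psi\ \text{ in }Y,\qquad\gamma\cdot D\hat W\ge0\ \text{ on }\pl Y .
\end{equation}
Moreover $\hat W=P_q+L$ outside a compact set. The functions
\[
\Phi_\ep(z)=\xi\cdot z'+L_1|z'|^2+\ep\hat W(z''/\ep)-L_2\ep^2P_{\1}(z''/\ep)^2+\ep^2\omega_\ep(z)
\]
satisfy $\Phi_\ep(z)\to\Phi(x)$ as $\ep\to0$ and $z\to x$. Therefore $v^\ep-\Phi_\ep$ attains its maximum over a fixed small ball at points $z_\ep\to0$. Let $y_\ep=z_\ep''/\ep$.

If $|y_\ep|\to\infty$, then near $z_\ep$ we have, for some $i$,
\[
\Phi_\ep=\xi\cdot z'+L_1|z'|^2+q_is_i(z'')+\ep L-L_2s_i(z'')^2+\ep^2\omega_\ep .
\]
By (H4), $\gamma_\ep\cdot D\Phi_\ep>0$ on the boundary. Thus $M\ge F_\infty(D^2\Phi_\ep(z_\ep),z_\ep)\ge2\gl L_2-C(L_1+1)$, which is false if $L_2$ was chosen large.

Otherwise we may assume that $y_\ep\to\hat y$. On $T_E+\ol Y$ consider
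\[
U_\ep(\zeta)=\ep^{-1}\big(v^\ep(z_\ep'+\ep\zeta)-v^\ep(z_\ep)\big)-\xi\cdot\zeta'+\hat W(y_\ep).
\]
By maximality, $U_\ep\le\hat W+o(1)$ locally uniformly, and $U_\ep(y_\ep)=\hat W(y_\ep)$. The upper relaxed limit $U$ satisfies $F_\infty(D^2U,0)\le0$ and $\gamma\cdot DU\le0$, and $U\le\hat W$ with equality at $\hat y$. By \eqref{What} and (T1), $\cM^+(D^2(U-\hat W))\ge a\psi$. By (T2), $U\equiv\hat W$, so $0\ge a\psi$. This contradiction proves (b).

\emph{Step 3: singular faces.} We use downward induction on the dimension of the singular face $S$. Suppose that $v$ has a peak at $0\in S$. By \eqref{strictpeak}, $v^\ep-\ell|z|+\rho^\alpha$ attains its maximum over a fixed small ball at points $z_\ep\to0$. Set
\[
r_\ep=\max\{\rho(z_\ep),\ep\},\qquad\zeta_\ep=\frac{z_\ep''}{r_\ep},\qquad
U_\ep(\zeta)=\frac{v^\ep(z_\ep'+r_\ep\zeta)-v^\ep(z_\ep)-\rho(z_\ep)^\alpha}{r_\ep^\alpha}.
\]
In $(\gO_\ep-z_\ep')/r_\ep$ we have $\cM^+(D^2U_\ep)\ge-Mr_\ep^{2-\alpha}$, with the rescaled oblique inequality on the boundary. On bounded sets,
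\[
U_\ep(\zeta)\le-\rho(\zeta)^\alpha+\ell r_\ep^{1-\alpha}|\zeta-\zeta_\ep|,\quad\text{with equality at }\zeta_\ep .
\]
We may assume that $\zeta_\ep\to\hat\zeta$. As $\alpha<1$, the upper relaxed limit $U$ satisfies $U\le-\rho^\alpha$, with equality at $\hat\zeta$.

If $\ep/r_\ep\to0$, then $\hat\zeta\in C_S$ and $\rho(\hat\zeta)=1$. All faces near $\hat\zeta$ have larger dimension than $S$. By Steps 1 and 2 and the induction hypothesis, applied to the magnified domains, $U\in\cP(0)$ near $\hat\zeta$. Lemma \ref{lem-test} with $\phi=-\rho^\alpha$ then contradicts \eqref{cusp}.

Otherwise we may assume that $\ep/r_\ep$ has a positive limit. By (H2), the rescaled functions $\omega_\ep,\gamma_\ep$ converge smoothly on compact sets. They define in the limit a smooth open set $G$ and an oblique field $\gamma$, with uniform bounds. We have $C_S\subset\ol G$, and each point of $\ol G$ is joined to $C_S$ in $\ol G$ by a path of bounded length, so $G$ is connected. Furthermore
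\[
\cM^+(D^2U)\ge0\ \text{ in }G,\qquad\gamma\cdot DU\le0\ \text{ on }\pl G,\qquad U\le-\rho^\alpha,
\]
and $\sup U$ is finite. If $U(\zeta_j)\to\sup U$, then $\rho(\zeta_j)$ is bounded. Translate by $\zeta_j'\in T_S$ and pass to the limit once more. All the properties just listed are preserved, and the supremum is now attained. By (T2), $U$ is constant. This contradicts $U\le-\rho^\alpha$, because $\rho$ is unbounded on $C_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-limit}]
Step 1 above applies unchanged to $F$ and shows that $u^+$ satisfies (a). Since $u^\ep$ is uniformly bounded, $F_\infty(D^2u^\ep,z)\le C(1+|Du^\ep|)$. Hence $v^\ep=e^{u^\ep}$ satisfies, in the viscosity sense,
\begin{equation}\label{exp}
F_\infty(D^2v^\ep,z)\le e^{u^\ep}\big(C(1+|Du^\ep|)-\gl|Du^\ep|^2\big)\le M
\end{equation}
and $\gamma_\ep\cdot Dv^\ep\le0$. By Proposition \ref{prop-lim}, $e^{u^+}$ satisfies (b) and (c), and so does $u^+$. For $u^-$, apply this to $-u^\ep$ and the operator $-F(-X,-p,-r,z)$, whose junction law is $-K_E(-p,x)$. The order of the infimum and the supremum has played no role.
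\end{proof}

\section{Comparison principle and examples}\label{sec-comp}
\subsection{Comparison principle}
In this subsection we assume (H5) and (H6). Theorem \ref{thm-main} rests on the following statement.

\begin{proposition}\label{prop-diff}
If $u\in\Sub(M)$ and $v\in\Sup(M)$ are bounded on an open subset of $\Gamma$, then $u-v\in\cP(2M)$ there.
\end{proposition}

We need one lemma for the junctions and one for the singular faces. The first is a variant of the classical lemma on linear behaviour at a boundary point; compare \cite[Chapter 11]{CS}. Let $0\in E$ and let $\gs$ be an adjacent cell. For a function $w$ on $\ol\gs$ define
\[
a(w)=\inf\{a\in\R : w\le a\rho+O(|x|^2)\text{ in $\ol\gs$ near }0\}\in[-\infty,\infty].
\]

\begin{lemma}\label{lem-slope}
Let $w_1,w_2$ be upper semicontinuous on $\ol\gs\cap Q_r$, with $w_j(0)=0$, $w_j\le L$, $\cM^+(D^2_\gs w_j)\ge-L/r^2$, and $w_j\le L|x|^2/r^2$ on $E$. Then $a(w_j)\le CL/r$. If $w_1+w_2\le q\rho+O(|x|^2)$, then $a(w_1)+a(w_2)\le q$.
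\end{lemma}

\begin{proof}
By comparison $w_j(x)\le CL\beta_1(x/r)$, which gives the first assertion. Suppose that $2\eta:=a(w_1)+a(w_2)-q>0$, and let $\tau>0$. For $C_\tau$ large, the functions
\[
h_j=(a(w_j)+\tau)\rho+C_\tau|x|^2-w_j
\]
are nonnegative near $0$, and $h_1+h_2\ge2\eta\rho$. The rescaled functions $h_j^t(x)=h_j(tx)/t$ satisfy $\cM^-(D^2_\gs h_j^t)\le O(t)$. Fix a ball in the open half-space $\{\rho>0\}$. For each $t$, one of the $h_j^t$ is at least $\eta\rho$ on half of this ball. If $t$ is small, (T4) gives $h^t_j\ge c$ on $\ol\gs\cap Q_1\cap\{\rho=\theta\}$, where $c>0$ depends on $\eta$ but not on $\tau$ or $t$. By comparison, $h_j^t\ge c\beta_2$ in $\ol\gs\cap Q_1$. Therefore $a(w_j)\le a(w_j)+\tau-c/(2\theta)$, which is false for small $\tau$.
\end{proof}

\begin{lemma}\label{lem-key}
Let $0\in S$, with $S$ singular. Let $w_0,w_1$ be bounded and upper semicontinuous near $0$, with $w_0(0)=w_1(0)=0$ and $w_0,w_1\le\ell|x|$ on $S$. Assume that
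\[
w_t:=(1-t)w_0+tw_1\in\cP(M)\ \text{ off }S\quad\text{for every }t\in[0,1].
\]
If some $w_t$ has a peak at $0$, then $w_0$ or $w_1$ has a peak at $0$.
\end{lemma}

\begin{proof}
\emph{Step 1: peaks persist.} Let $J$ be the set of $t$ such that $w_t$ has a peak at $0$, and let $t\in J$. Increasing $\ell$, we have $w_t\le\ell|x|-c\rho^\alpha$ near $0$. Take $\Psi$ as in \eqref{barrier}, with $\ell+1$ in place of $\ell$, $r\le1$, and $m=C_1r$, where $C_1>C_*(\ell+1+M)$. On $\pl Q_r$ we have $|x|\ge\theta r$, and hence for small $r$
\[
\Psi-w_t\ge\theta r+c\rho^\alpha-C_1r\Big(\frac\rho{\theta r}\Big)^{\alpha_0}\ge\frac{\theta r}2 .
\]
Indeed, either the subtracted term is at most $\theta r/2$, or $\rho$ is comparable to $r$ and then $c\rho^\alpha\ge C_1r$. Fix such an $r$. Since $w_0,w_1$ are bounded, $w_{t'}\le\Psi$ on $\pl Q_r$ for $t'$ near $t$. By Lemma \ref{lem-bar}, $J$ is open in $[0,1]$, and for $t\in J$ the peak has exponent $\alpha_0$.

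Suppose that the lemma is false. Replacing $[0,1]$ by the closure of a component of $J$, we may assume that $J=(0,1)$. Thus $w_0$ and $w_1$ have no peak at $0$, while for each $t\in(0,1)$ there are $\ell_t,c_t>0$ such that
\begin{equation}\label{allpeaks}
w_t\le\ell_t|x|-c_t\rho^{\alpha_0}\quad\text{in a neighbourhood of $0$ depending on $t$}.
\end{equation}

\emph{Step 2: choice of scales.} Fix $\alpha_1\in(\alpha_0,1)$ and set
\[
\mu(r)=r^{\alpha_1}+\sup_{\Gamma\cap B_r}\max\{w_0,w_1\}.
\]
There are $r_j\to0$ with $\mu(r_j/4)\ge\mu(r_j)/4$. Otherwise iteration would give $\mu(r)=O(r)$, whereas $\mu(r)\ge r^{\alpha_1}$. Write $\mu_j=\mu(r_j)$, so that $r_j/\mu_j\to0$. On $C_S\cap B_1$ define
\[
a_j(x)=w_0(r_jx)/\mu_j,\qquad b_j(x)=w_1(r_jx)/\mu_j .
\]
These functions are at most $1$, and at most $o(1)$ on $T_S$. Off $T_S$ they belong to $\cP(M_j)$, with $M_j=Mr_j^2/\mu_j\to0$.

\emph{Step 3: a lower bound in measure.} Let $B$ be an $N$-dimensional ball compactly contained in $B_1$ and in a cell of $C_S$. We claim that
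\begin{equation}\label{nocollapse}
\begin{gathered}
\text{no subsequence of $a_j$, or of $b_j$, tends to $-\infty$ uniformly}\\
\text{on sets $Z_j\subset B$ whose measures are bounded away from $0$.}
\end{gathered}
\end{equation}
Suppose that this happens for $a_j$. By (T4), applied to $a_j-1$, there are $n_j\to\infty$ with $a_j\le-n_j$ in $B$. The upper relaxed limit of $a_j/n_j$ is nonpositive, and at most $-1$ in $B$. By Lemma \ref{lem-stab}(i) it belongs to $\cP(0)$ in the connected set $C_S\cap B_1\stm T_S$. By Lemma \ref{lem-smp} it is negative throughout this set. Hence $a_j\le-1$ on the compact set $Q_{1/2}\cap\{\rho=\theta/2\}$ for large $j$. Lemma \ref{lem-bar}, with $r=r_j/2$ and $m=\mu_j$, shows that $w_0$ has a peak at $0$, a contradiction. The argument for $b_j$ is the same.

\emph{Step 4: conclusion.} By \eqref{allpeaks} with $t=1/2$, we have $a_j+b_j\le-c\,r_j^{\alpha_0}/\mu_j$ in such a ball $B$ for large $j$. On half of $B$, one of the two functions is below half of this bound. By \eqref{nocollapse}, $r_j^{\alpha_0}/\mu_j$ is bounded, so $r_j^{\alpha_1}/\mu_j\to0$. By the choice of $r_j$, after passing to a subsequence and possibly exchanging $w_0$ and $w_1$, we get $\sup_{B_{1/4}}a_j\ge1/5$.

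For large $j$, the function $(a_j-\frac1{10})^+$ vanishes near $T_S\cap B_1$, so it belongs to $\cP(M_j)$ in all of $C_S\cap B_1$. The upper relaxed limit of these functions is not identically zero. By Lemma \ref{lem-stab}, it is positive at a point of a cell. Let $B$ be a small ball around that point. By the first estimate in (T4), along a subsequence the sets $Z_j=B\cap\{a_j>\frac1{10}\}$ have measures bounded away from $0$. On the other hand, \eqref{allpeaks} gives $(1-t)a_j+tb_j\le o(1)$ for each fixed $t\in(0,1)$. Hence
\[
\limsup_{j\to\infty}\ \sup_{Z_j}b_j\le-\frac{1-t}{10\,t}.
\]
Letting $t\to0$, we contradict \eqref{nocollapse}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-diff}]
In the cells, the inequality $\cM^+(D^2_\gs(u-v))\ge-2M$ follows by the standard doubling of variables, since the matrices $A_\ik$ have equi-Lipschitz square roots.

In both remaining cases we use the following construction. Suppose that $u-v-\phi$ has a strict local maximum at $0\in S$, with $\phi$ continuous. For a small fixed $r_0$, let $(x_\gd,y_\gd)$ maximise
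\begin{equation}\label{double}
u(y)-v(x)-\phi(x)-\frac{|x-y|^2}\gd\quad\text{over }x,y\in\Gamma\cap\ol{B_{r_0}}\ \text{ with }\ y-x\in T_S .
\end{equation}
As $\gd\to0$ we have $x_\gd,y_\gd\to0$ and $|x_\gd-y_\gd|^2/\gd\to0$.

\emph{Step 1: junctions.} If (b) fails for $u-v$ at $0\in E$, take $S=E$ and $\phi=\Phi$ as in \eqref{normal}, with $K^+(q)<0$.

We first show that $x_\gd,y_\gd\in E$ for small $\gd$, provided $L_2$ is large. This is trivial if $N=1$, so let $N\ge2$ and suppose that both points lie in $\gs_i$. Replace the constraint $y-x\in T_E$ by the penalty $(\rho(x)-\rho(y))^2/\eta$, and subtract $|x-x_\gd|^4+|y-y_\gd|^4$. As $\eta\to0$, \cite[Theorem 3.2]{CIL} gives points $x\to x_\gd$, $y\to y_\gd$ and symmetric matrices $X_1,X_2$ on $T_{\gs_i}$ such that $F_\infty(X_1,y)\le M$, $F_\infty(X_2,x)\ge-M$, and
\[
X_1\zeta_1\cdot\zeta_1-X_2\zeta_2\cdot\zeta_2\le D^2_{\gs_i}\Phi\,\zeta_2\cdot\zeta_2
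+\frac2\gd|\zeta_1'-\zeta_2'|^2+\frac2\eta\big((\zeta_1-\zeta_2)\cdot e_i\big)^2+o(1)
\]
for bounded $\zeta_1,\zeta_2\in T_{\gs_i}$. There is a pair $\iota,\kappa$ such that the restriction $A$ of the form $A_\ik$ to $T_{\gs_i}$ satisfies $\tr(A(y)X_1)\ge-M-1$ and $\tr(A(x)X_2)\le M+1$. In an orthonormal basis beginning with $e_i$, write $A/(Ae_i\cdot e_i)=\Sigma\Sigma^{\mathrm T}$, where $\Sigma$ is the lower triangular Cholesky factor. Then $\Sigma$ is Lipschitz, uniformly in $\iota,\kappa$, and its first row is $(1,0,\dots,0)$ at every point. Take for $\zeta_1,\zeta_2$ corresponding columns of $\Sigma(y),\Sigma(x)$ and sum. The term with $\eta$ vanishes, and we obtain
\[
-\frac{2(M+1)}\gl\le\frac{2N\gL L_1}\gl-2L_2+\frac{C|x_\gd-y_\gd|^2}\gd .
\]
This is false for $L_2$ large and $\gd$ small.

So $x_\gd,y_\gd\in E$. Put $\xi_1=2(y_\gd-x_\gd)/\gd$ and $\xi_2=\xi+2L_1x_\gd-\xi_1$. These vectors lie in $T_E$ and are $O(\gd^{-1/2})$. Define
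\[
w_1(x)=u(y_\gd+x)-u(y_\gd)-\xi_1\cdot x,\qquad w_2(x)=v(x_\gd)-v(x_\gd+x)-\xi_2\cdot x .
\]
Moving one variable at a time in \eqref{double} gives $w_1,w_2\le(L_1+1/\gd)|x|^2$ on $E$. Moving both gives $w_1+w_2\le q_i\rho+L_1|x|^2$ on $\gs_i$. Thus Lemma \ref{lem-slope} applies in each $\gs_i$, with $r=\sqrt\gd$ and $L$ independent of $\gd$. The vectors $p^1,p^2$ formed by the slopes $a(w_1),a(w_2)$ in the $k$ cells satisfy $p^1+p^2\le q$, and their components are at most $C\gd^{-1/2}$. We raise any component below $-2C\gd^{-1/2}$ to that value; for small $\gd$ this preserves $p^1+p^2\le q$.

By the definition of the slopes and the continuity of $K$, the junction conditions for $u$ and $v$ give $K(p^1,y_\gd)\ge0\ge K(-p^2,x_\gd)$. By \eqref{Kdiff} and \eqref{KLip},
\[
0\le K^+(p^1+p^2)+C|p^1|\,|x_\gd-y_\gd|\le K^+(q)+C\gd^{-1/2}|x_\gd-y_\gd| .
\]
The last term tends to $0$, which contradicts $K^+(q)<0$.

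\emph{Step 2: singular faces.} We prove (c) by downward induction on $\dim S$, for all pairs $u,v$ at once. Suppose that $u-v$ has a peak at $0\in S$. Take $\phi=\ell|x|-\rho^\alpha$ in \eqref{double}, as allowed by \eqref{strictpeak}. Fix a small $\gd$ and put $h=y_\gd-x_\gd\in T_S$.

If $N=2$ then $h=0$. If $N\ge3$ then, by (H6), $F_\infty$ and the laws $K_E$ do not depend on $x$. In both cases $u(\cdot+h)\in\Sub(M)$ near $0$. By homogeneity, the classes $\Sub(M)$ and $\Sup(M)$ are preserved by multiplication by numbers in $[0,1]$. Step 1 and the induction hypothesis therefore give
\[
(1-t)\,u(\cdot+h)-t\,v\in\cP(2M)\ \text{ off $S$},\qquad0\le t\le1,
\]
and likewise for $u(\cdot+h)-v$. By \eqref{nomax}, $x_\gd\in S$. Set
\[
w_0(x)=u(y_\gd+x)-u(y_\gd),\qquad w_1(x)=v(x_\gd)-v(x_\gd+x).
\]
Moving one variable at a time in \eqref{double} gives $w_0,w_1\le C_\gd|x|$ on $S$. Moving both gives $w_0+w_1\le\ell|x|-\rho^\alpha$. By Lemma \ref{lem-key}, either $u$ has a peak at $y_\gd$ or $-v$ has a peak at $x_\gd$. This is a contradiction.
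\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $u$ and $v$ be a sub and a supersolution, and suppose that $\max(u-v)>0$. For small $\eta>0$ put
\[
u_\eta=(e^{\eta u}-1)/\eta,\qquad v_\eta=(1-e^{-\eta v})/\eta,\qquad w=u_\eta-v_\eta .
\]
With $t=e^{\eta u}=1+O(\eta)$ we have, at the level of test functions,
\[
D_\gs u_\eta=tD_\gs u,\qquad D^2_\gs u_\eta=t(D^2_\gs u+\eta D_\gs u\otimes D_\gs u),\qquad u_\eta=tu+O(\eta).
\]
As in \eqref{exp}, the quadratic term absorbs the first order terms. So $u_\eta\in\Sub(M_\eta)$ for some $M_\eta$, and similarly $v_\eta\in\Sup(M_\eta)$. By Proposition \ref{prop-diff}, $w$ satisfies (b) for the laws $K^+$, and (c).

By (H1), $|F(tX,tp,tr,z)-tF(X,p,r,z)|\le C|t-1|$. Hence in the cells
\[
F(D^2_\gs u_\eta,D_\gs u_\eta,u_\eta,x)\le C\eta,\qquad F(D^2_\gs v_\eta,D_\gs v_\eta,v_\eta,x)\ge-C\eta .
\]
Let $m=\max w$, and fix $\eta$ so small that $c_1:=c_0m/2-2C\eta>0$. The standard doubling of variables shows that, at the points of the cells where $w>m/2$,
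\begin{equation}\label{last}
\cM^+(D^2_\gs w)+C|D_\gs w|\ge c_1 .
\end{equation}
Choose $L$ so large that $c_1-C\tau+L\gl\tau^2\ge0$ for all $\tau\ge0$. Then $\exp(L\max\{w,m/2\})$ belongs to $\cP(0)$ on $\Gamma$. By Lemma \ref{lem-smp}, $w\equiv m$ near a maximum point, and so in an open subset of a cell. This contradicts \eqref{last}. Therefore $u\le v$.

By Theorem \ref{thm-limit} we get $u^+\le u^-$. So $u^0:=u^+=u^-$ is continuous and is the unique solution of \eqref{P0}. As $\Gamma$ is compact, the equality of the relaxed limits implies \eqref{conv}.
\end{proof}

\subsection{Examples}\label{sec-ex}
\subsubsection{Thin neighbourhoods of an arbitrary complex}
Let $\eta$ be a smooth function with $\eta=1$ on $(-\infty,1]$, $\eta'<0$ on $(1,2)$ and $\eta=0$ on $[2,\infty)$. Let $d_{\gs,\ep}$ be the mollification of $\dist(\cdot,\gs)$ with radius $\ep/2$, which is a convex function. Set
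\[
\omega_\ep=\frac12-\sum_\gs\eta(d_{\gs,\ep}/\ep),\qquad\gamma_\ep=\ep D\omega_\ep .
\]
For small $\ep$, the cells which contribute to the sum at a point $z$ have closures with a common point $x$ such that $|x-z|\le C\ep$, because they are polytopes. For these cells $d_{\gs,\ep}(x)\le\ep/2$. By convexity, the segment from $z$ to $x$ lies in $\{\omega_\ep\le\omega_\ep(z)\}$, and $Dd_{\gs,\ep}(z)\cdot(z-x)\ge\ep/2$ whenever $d_{\gs,\ep}(z)\ge\ep$. It follows that $D\omega_\ep(z)\cdot(z-x)\ge c>0$ if $|\omega_\ep(z)|\le1/4$. This gives (H2). The construction is local and commutes with translations and dilations, which gives (H3). The boundary condition is the Neumann condition, so (H4) holds.

\subsubsection{The junction law}
Let $\gamma_E$ be normal. If $F_\infty(X,z)=-\tr X$, then integrating \eqref{cell} and using \eqref{decay} gives $K\int_{Y_E}\psi=\sum_i|Y_{\gs_i}|p_i$. This is the classical Kirchhoff law.

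Now let $F_\infty=-\cM^+$ with $\gl<\gL$, and let $K^+(p)=0$. By (T3), $W\in C^2(\ol{Y_E})$. We have $2\cM^+(X)=(\gL+\gl)\tr X+(\gL-\gl)\|X\|_1$, where $\|X\|_1$ is the sum of the absolute values of the eigenvalues. The same integration gives
\[
\sum_{i=1}^k|Y_{\gs_i}|\,p_i=-\frac{\gL-\gl}{\gL+\gl}\int_{Y_E}\|D^2W\|_1\,dy .
\]
If $p\ne0$ and the right-hand side vanishes, then $W$ is a nonconstant affine function whose gradient is tangent to $\pl Y_E$, so $Y_E$ is a straight cylinder. In every other case $\sum_i|Y_{\gs_i}|p_i<0$ for all nonzero $p$ with $K^+(p)=0$. The set $\{K^+=0\}$ then contains no line, and for $k\ge2$ the law is not linear. For instance, two strips of equal width joined in a straight line give $p_1+p_2=0$. Any bend or bump at the joint gives $p_1+p_2<0$ unless $p=0$.

\subsubsection{The condition on the singular faces}
Let $N=2$, let $0$ be any vertex of $\Gamma$, and let $\gl<\gL$. Choose a radial function $w$, smooth away from $0$, which equals $|x|^{1-\gl/\gL}$ near $0$ and is constant outside a small ball. Since $\cM^-(D^2_\gs w)=0$ near $0$, the radial function $f=w-\cM^-(D^2_\gs w)$ is continuous. For
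\[
F(X,p,r,z)=-\cM^-(X)+r-f(z),
\]
the function $w\in C(\Gamma)$ solves the equation in every cell and satisfies $\pl w=0$ on every junction. But $-w$ has a peak at $0$, so $w$ differs from the limit $u^0$ of Theorem \ref{thm-main}. Thus the equations and the Kirchhoff laws alone do not determine the limit.

\end{document}
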